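\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Planar graphs with $\Delta\geqslant 10$ are totally $(\Delta+1)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In total list coloring, every vertex and every edge of a graph takes a
color from its own list, and adjacent or incident elements must take
distinct colors. Bonamy, Pierron and Sopena proved that lists of size
$\Delta+2$ are enough for planar graphs of maximum degree
$\Delta\ge 8$. The optimal size $\Delta+1$ has been known to be enough
for $\Delta\ge 12$ since the work of Borodin, Kostochka and Woodall in
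1997. We prove that it is enough for $\Delta\ge 10$. The same argument
settles the List Edge Coloring Conjecture for planar graphs with
$\Delta\ge 10$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{total coloring}
of a graph $G$ gives a color to each vertex and each edge, in such a way
that adjacent vertices, adjacent edges, and an edge and its ends never
share a color. We write $\chi''(G)$ for the least number of colors in
such a coloring, and $\chi'(G)$ for the corresponding number when only
the edges are colored.

In the list version, each element comes with a list from which its color
must be taken. The graph is \emph{totally $k$-choosable} if this can be
done whenever all lists have size at least $k$. The least such $k$ is
$\chi''_\ell(G)$, and $\chi'_\ell(G)$ is defined likewise for edge
coloring. Looking at a vertex of maximum degree $\Delta$ gives
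\[
\chi'_\ell\ge\chi'\ge\Delta
\qquad\text{and}\qquad
\chi''_\ell\ge\chi''\ge\Delta+1 .
\]
Two conjectures bound the list parameters from above; see~\cite{BKW,BPS}
for their history.

\begin{conjecture}[List Edge Coloring Conjecture]\label{conj:edge}
The equality $\chi'_\ell(G)=\chi'(G)$ holds for all graphs $G$.
\end{conjecture}

\begin{conjecture}\label{conj:total}
The inequality $\chi''_\ell(G)\le\Delta(G)+2$ holds for all graphs $G$.
\end{conjecture}

It was also conjectured that $\chi''_\ell=\chi''$~\cite{BKW,JMS}, but
Noel~\cite{Noel} recently found a cubic graph with $\chi''=4$ and
$\chi''_\ell=5$. A graph that has a total coloring with $\Delta+1$ colors
may thus require lists of size $\Delta+2$.

For planar graphs, Conjecture~\ref{conj:total} was proved by
Borodin~\cite{Borodin} when $\Delta\ge9$. The case $\Delta=8$ was added
thirty years later, with the help of a computer.

\begin{theorem}[Bonamy, Pierron and Sopena~\cite{BPS}]\label{thm:BPS}
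If $G$ is planar and $\Delta(G)\ge8$, then
$\chi''_\ell(G)\le\Delta(G)+2$.
\end{theorem}

When the maximum degree is larger, one color can be saved.

\begin{theorem}[Borodin, Kostochka and Woodall~\cite{BKW}]\label{thm:BKW}
If $G$ is planar and $\Delta(G)\ge12$, then $\chi'_\ell(G)=\Delta(G)$ and
$\chi''_\ell(G)=\Delta(G)+1$.
\end{theorem}

Cole, Kowalik and \v{S}krekovski~\cite{CKS} gave a second, algorithmic
proof of the first equality, with the same threshold. As far as we know,
the threshold $12$ has only been lowered under additional hypotheses, such
as restrictions on short cycles (see~\cite{BLP} and its references). The
problem of going below $12$ for all planar graphs is raised in the
conclusion of~\cite{BPS}. Table~\ref{tab:known} compares the thresholds
with and without lists.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Bound & Range & Reference\\
\hline
$\chi'=\Delta$ & $\Delta\ge7$ & \cite{SZ,Vizing,Zhang}\\
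$\chi''=\Delta+1$ & $\Delta\ge9$ & \cite{BKW2,KSS,Wang}\\
\hline
$\chi'_\ell\le\Delta+1$ & $\Delta\ge8$ & \cite{Bonamy}\\
$\chi''_\ell\le\Delta+2$ & $\Delta\ge8$ & \cite{BPS,Borodin}\\
\hline
$\chi'_\ell=\Delta$ and $\chi''_\ell=\Delta+1$ & $\Delta\ge12$ & \cite{BKW}\\
$\chi'_\ell=\Delta$ and $\chi''_\ell=\Delta+1$ & $\Delta\ge10$ & Corollary~\ref{cor:main}\\
\hline
\end{tabular}
\caption{Edge and total coloring of planar graphs.}
\label{tab:known}
\end{table}

We lower the threshold from $12$ to $10$. Our statement is local, in the
sense of~\cite{BDLP,BKW}: the size required of a list depends only on the
degrees of the ends of the edge.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph and let $L$ be a list assignment.
\begin{enumerate}[label=(\alph*)]
\item If $|L(uv)|\ge\max\{10,d(u),d(v)\}$ for every edge $uv$, then $G$
  has a proper edge coloring from $L$.
\item If $|L(uv)|\ge\max\{10,d(u),d(v)\}+1$ for every edge $uv$ and
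  $|L(v)|\ge11$ for every vertex $v$, then $G$ has a total coloring from
  $L$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $G$ is planar and $\Delta(G)\ge10$, then $\chi'_\ell(G)=\Delta(G)$ and
$\chi''_\ell(G)=\Delta(G)+1$.
\end{corollary}

This replaces the bound of Theorem~\ref{thm:BPS} by the exact value for
all $\Delta\ge10$, and proves Conjecture~\ref{conj:edge} for planar graphs
in the same range. The new cases are $\Delta=10$ and $\Delta=11$. We do
not improve Theorem~\ref{thm:BPS} for $\Delta\in\{8,9\}$. Our proof uses
neither Theorem~\ref{thm:BPS} nor Theorem~\ref{thm:BKW}, and needs no
computer.

\subsection*{Organization of the paper}

We study a smallest counterexample to Theorem~\ref{thm:main}.
Section~\ref{sec:overview} lists three configurations. The first two are
classical. The third one is new: it is a bipartite subgraph of unbounded
size, defined by a single inequality involving its Euler characteristic.
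Section~\ref{sec:tech} sets up the coloring tools, and
Section~\ref{sec:reduction} shows that the counterexample contains none of
the configurations. In Section~\ref{sec:discharging}, a discharging
argument shows that it must contain the third one.

The idea of coloring last a bipartite graph between vertices of small and
large degree, using the method of Galvin~\cite{Galvin}, is due to Borodin,
Kostochka and Woodall~\cite{BKW}; see also~\cite{Woodall}. They require
each edge to have at least as many available colors as the degree of
either of its ends in the bipartite graph. Our gain comes from allowing
some edges to have shorter lists.

\section{Proof overview}\label{sec:overview}

We treat both parts of Theorem~\ref{thm:main} at once, and call them the
\emph{edge case} and the \emph{total case}. Suppose that one of them
fails, and let $(G,L)$ be a counterexample to it with $|V(G)|+|E(G)|$
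minimum. The hypothesis on $L$ is inherited by subgraphs, so every proper
subgraph of $G$ can be colored from $L$. In particular, $G$ is connected
and has an edge. We fix a drawing of $G$ on the sphere, and all subgraphs
inherit this drawing.

\subsection{Notation}

We write $d(v)$ for the degree of $v$ in $G$, and $d_H(v)$ for its degree
in a subgraph $H$. A \emph{$k$-vertex} (\emph{$k^-$-vertex},
\emph{$k^+$-vertex}) is a vertex whose degree \emph{in $G$} is $k$ (at
most $k$, at least $k$). The \emph{slack} of $v$ is
\[
s(v)=\max\{0,\,10-d(v)\}.
\]
Every edge at $v$ has a list of size at least $d(v)+s(v)$ in the edge
case, and at least $d(v)+s(v)+1$ in the total case.

A \emph{corner} of a subgraph $H$ at a vertex $v$ is the angle between two
edges of $H$ that are consecutive around $v$. There are $d_H(v)$ corners
at $v$. Each edge has two \emph{sides}. Every corner and every side lies
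in one face of $H$.

Let $X$ be the set of $4^-$-vertices, let $Y$ be the set of their
neighbors, and let $B$ be the graph on $X\cup Y$ formed by the edges with
an end in $X$. Lemma~\ref{lem:C1} below shows that $Y$ consists of
$8^+$-vertices, so $B$ is bipartite with parts $X$ and $Y$. The
\emph{cost} of $y\in Y$ is $c(y)=2-s(y)$. It equals $0$ for an $8$-vertex,
$1$ for a $9$-vertex and $2$ for a $10^+$-vertex.

A \emph{cell} is a face of $B$ that is bounded by a $4$-cycle and has no
vertex of $G$ in its interior. If a subgraph $H$ of $B$ contains this
$4$-cycle, then the cell is also a face of $H$, and we call it a
\emph{cell of $H$}. The other faces of $H$ are its \emph{holes}. We set
\[
\eta(H)=|V(H)|-|E(H)|+\#\{\text{cells of }H\}.
\]
For $S\subseteq V(B)$, let $n(S)$ be the number of $3^-$-vertices in $S$,
and let $c(S)$ be the total cost of $S\cap Y$. The \emph{potential} of $H$
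is
\[
\rho(H)=\eta(H)+2n(V(H))-c(V(H)).
\]
It is additive over connected components, and the empty graph has
potential $0$.

Finally, a \emph{patch} is an induced subgraph $H$ of $B$, possibly empty,
such that
\begin{itemize}
\item every $8^-$-vertex of $H$ has the same degree in $H$ as in $B$, and
\item every component of $H$ contains a $9^+$-vertex.
\end{itemize}

\subsection{Configurations}

\begin{itemize}
\item $C_1$ is an edge $uv$ with $d(u)\le5$ and $d(u)\le s(v)+1$.
\item $C_2$ is a cycle $x_1y_1\cdots x_ry_r$ in which either all the $x_i$
  are $2$-vertices, or all the $x_i$ are $4$-vertices and all the $y_i$
  are $8$-vertices.
\item $C_3$ is a patch $H$ with $\rho(H)\ge1$.
\end{itemize}

Configurations $C_1$ and $C_2$ are the usual light edges and alternating
cycles, see~\cite{BPS,Borodin,BKW}. For a small instance of $C_3$, take a
$3$-vertex $x$, its three neighbors, and two $2$-vertices that each lie on
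a cell with $x$. There are six vertices, seven edges and two cells, so the
potential is at least $1+6-6=1$. Fans of this kind were already reduced
in~\cite{BLP,CKS}.

\section{Reduction techniques}\label{sec:tech}

\subsection{Framework}

Each reduction starts from a coloring of a proper subgraph of $G$. In the
total case, a $5^-$-vertex is adjacent or incident to at most ten
elements. We may therefore erase its color and color it at the very end.
Following~\cite{BPS}, we say that we \emph{forget} this vertex. In the
edge case, forgetting a vertex has no effect.

Let $uv$ be an uncolored edge, with $u$ forgotten. Suppose that $a$ edges
at $u$ are colored, and that $b$ edges at $v$, including $uv$, are
uncolored. In both cases, the number of colors available for $uv$ is at
least
\begin{equation}\label{eq:avail}
d(v)+s(v)-(d(v)-b)-a=s(v)+b-a ,
\end{equation}
since the extra color of the total case makes up for the color of $v$.

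\subsection{Stable matchings}

An \emph{ordering} of a bipartite graph is the choice, for each vertex, of
a linear order on the edges at this vertex. The \emph{load} of an edge is
the number of edges that precede it at one of its two ends. The following
lemma is the core of Galvin's argument; we recall its proof.

\begin{lemma}[\cite{Galvin}]\label{lem:galvin}
Consider a bipartite graph with an ordering. If every edge has a list
whose size is larger than its load, then the edges can be properly colored
from their lists.
\end{lemma}

\begin{proof}
Pick a color $\alpha$ occurring in some list, and let $E_\alpha$ be the
set of edges whose list contains $\alpha$. By the stable marriage
theorem~\cite{GS}, there is a matching $N\subseteq E_\alpha$ such that
each edge of $E_\alpha\setminus N$ is preceded at one of its ends by an
edge of $N$. Color $N$ with $\alpha$, delete $N$, and remove $\alpha$ from
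all lists. Whenever the list of a remaining edge shrinks, so does its
load. We conclude by induction.
\end{proof}

For a subgraph $J$ of $B$ and a vertex $y\in Y$ of $J$, we set
\[
\lambda_J(y)=s(y)+d_J(y).
\]
We say that $J$ is \emph{orderable} if it has an ordering in which every
edge $xy$, with $y\in Y$, has load less than $\lambda_J(y)$.

\begin{lemma}\label{lem:orderable}
A patch that contains a vertex of $X$ is not orderable.
\end{lemma}

\begin{proof}
Let $H$ be such a patch and let $A=V(H)\cap X$. Color $G-A$ and forget the
vertices of $A$. The uncolored edges are exactly those of $H$.
By~\eqref{eq:avail}, each of them has at least $\lambda_H(y)$ available
colors, where $y$ is its end in $Y$. If $H$ were orderable,
Lemma~\ref{lem:galvin} would complete the coloring of $G$.
\end{proof}

\subsection{Trimming}

We build orderings by lowering the degrees on the side of $X$ one step at
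a time. Let $j\ge1$, and let $J$ be a subgraph of $B$ such that
$d_J(x)\le j$ for all its vertices $x\in X$. A \emph{$j$-trim} of $J$ is a
set $M\subseteq E(J)$ that contains
\begin{itemize}
\item exactly one edge at each $x\in X$ with $d_J(x)=j$, and no edge at
  the other vertices of $X$;
\item at most $\kappa(y)=\max\{0,\lambda_J(y)-j+1\}$ edges at each
  $y\in Y$.
\end{itemize}
In $J-M$, the vertices of $X$ have degree at most $j-1$, and every
$y\in Y$ satisfies
\begin{equation}\label{eq:after}
\lambda_{J-M}(y)\ge\min\{\lambda_J(y),\,j-1\}.
\end{equation}

\begin{lemma}\label{lem:trim}
If $M$ is a $j$-trim of $J$ and $J-M$ is orderable, then $J$ is orderable.
\end{lemma}

\begin{proof}
Extend a suitable ordering of $J-M$ by placing the edges of $M$ last at
their end in $X$, and before all edges of $J-M$ at their end in $Y$. Let
$m$ be the number of edges of $M$ at a vertex $y\in Y$. The load of an
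edge of $J-M$ at $y$ increases by $m$, and
$\lambda_J(y)=\lambda_{J-M}(y)+m$. An edge of $M$ at $y$ has load at most
$(j-1)+(m-1)\le\lambda_J(y)-1$.
\end{proof}

When there is no trim, Hall's theorem provides an obstruction.

\begin{lemma}\label{lem:hall}
Suppose that $J$ has no $j$-trim. Then there is a non-empty set
$T\subseteq X$ of vertices of degree $j$ in $J$ with the following
properties, where $Z=N_J(T)$ and $o(y)$ is the number of edges of $J$
joining $y$ to a vertex outside $T$.
\begin{enumerate}[label=(\roman*)]
\item The graph $J[T\cup Z]$ is connected.
\item Every $y\in Z$ satisfies $s(y)+o(y)\le j-2$.
\item $\sum_{y\in Z}\bigl(j-1-s(y)-o(y)\bigr)>(j-1)|T|$.
\item Some $y\in Z$ satisfies $\lambda_J(y)<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each $y\in Y$ by $\kappa(y)$ copies. A matching covering exactly
the vertices of $X$ of degree $j$ in $J$ would give a $j$-trim. By Hall's
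theorem, some set $T$ of such vertices therefore satisfies
\begin{equation}\label{eq:hall}
\sum_{y\in N_J(T)}\kappa(y)<|T|.
\end{equation}
Choose $T$ minimal. Then (i) holds, since otherwise one component would
give a smaller such set.

Let $t(y)$ be the number of edges of $J$ from $y$ to $T$, so that
$\lambda_J(y)=s(y)+o(y)+t(y)$ and $\sum_{y\in Z}t(y)=j|T|$. If
$\kappa(y)\ge t(y)$ for some $y\in Z$, then removing the neighbors of $y$
from $T$ preserves~\eqref{eq:hall}, against minimality. Hence
$\lambda_J(y)-j+1\le t(y)-1$, which is (ii).

By~\eqref{eq:hall}, we have $\sum_{y\in Z}(\lambda_J(y)-j+1)<|T|$, and
this rearranges to (iii). Finally, if $\lambda_J(y)\ge j$, then
$\lambda_J(y)-j+1\ge\lambda_J(y)/j\ge t(y)/j$. If this held for all
$y\in Z$, the last sum would be at least $|T|$. This proves (iv).
\end{proof}

\section{The configurations are reducible}\label{sec:reduction}

\subsection{Configuration $C_1$}

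\begin{lemma}\label{lem:C1}
Configuration $C_1$ does not occur in $G$. Consequently, $G$ has minimum
degree at least $2$, and $d(u)+d(v)\ge12$ for every edge $uv$ with
$d(u)\le5$.
\end{lemma}

\begin{proof}
Suppose that $uv$ forms $C_1$. Color $G-uv$ and forget $u$.
By~\eqref{eq:avail}, at least $s(v)+2-d(u)\ge1$ colors are available for
$uv$, so $G$ can be colored, a contradiction. Thus every edge $uv$ with
$d(u)\le5$ satisfies $d(u)\ge s(v)+2$. Both consequences follow, as
$s(v)\ge0$ and $d(v)+s(v)\ge10$.
\end{proof}

In particular, the neighbors of a $3^-$-vertex are $9^+$-vertices, and the
neighbors in $B$ of an $8$-vertex are $4$-vertices.

\subsection{Configuration $C_2$}

\begin{lemma}\label{lem:C2}
Configuration $C_2$ does not occur in $G$.
\end{lemma}

\begin{proof}
Otherwise, delete the edges of the cycle, color the remaining graph, and
forget $x_1,\dots,x_r$. By~\eqref{eq:avail}, each edge of the cycle has at
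least two available colors. Order the two edges at each vertex following a
fixed direction along the cycle. All loads are then $1$, and
Lemma~\ref{lem:galvin} completes the coloring.
\end{proof}

\subsection{Configuration $C_3$}

Throughout this subsection, we suppose that $G$ contains $C_3$, and we let
$H$ be a patch with $\rho(H)\ge1$ and as few vertices as possible. We
shall trim $H$ four times and conclude that it is orderable. (Working with
a subgraph that is extremal for a potential is a familiar device, see for
instance~\cite{KY}.)

The first lemma says that short lists only occur along holes.

\begin{lemma}\label{lem:inner}
If $y\in Y$ has a neighbor in $H$ and $\lambda_H(y)\le4$, then some corner
of $H$ at $y$ lies in a hole.
\end{lemma}

\begin{proof}
Since $G$ is simple, the only edge of $G$ at $y$ that can lie inside a
cell $yxy'x'$ is $yy'$. So if all corners at $y$ lie in cells, then
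$d(y)\le2d_H(y)$, and $\lambda_H(y)\ge s(y)+d(y)/2\ge5$.
\end{proof}

A non-empty set $S\subseteq V(H)$ is a \emph{piece} if $H[S]$ is connected
and $N_H(y)\subseteq S$ for every $y\in S\cap Y$. An \emph{exit} of $S$ is
an edge of $H$ from $S$ to a $9^+$-vertex outside $S$. We denote by $h(S)$
the number of sides of exits of $S$ that lie in holes of $H$. The
minimality of $H$ is used only through the next inequality.

\begin{lemma}\label{lem:piece}
If $H$ has a hole, then every piece $S$ satisfies
\[
c(S)+\tfrac12h(S)\le2n(S).
\]
\end{lemma}

\begin{proof}
Add to $S$ all vertices that can be reached from it in $H$ along edges
joining a $4$-vertex to an $8$-vertex. The new set is still a piece, it
has the same values of $c$ and $n$, and no exit is lost. We may thus
assume that every edge of $H$ leaving $S$ is an exit.

Then no $8^-$-vertex of $H-S$ has a neighbor in $S$, and every component
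of $H-S$ is either a component of $H$ or contains the $9^+$-end of an
exit. So $H-S$ is a patch, and $\rho(H-S)\le0$ by minimality.

Let $e$ be the number of exits, and let $q$ be the number of cells of $H$
having vertices both in $S$ and outside $S$. Each of these cells contains
at least two sides of exits, so $2q+h(S)\le2e$. The graph $H[S]$ is
connected, and one of its faces is not a cell because $H$ has a hole.
Euler's formula thus gives $\eta(H[S])\le1$. It follows that
\[
\eta(H)-\eta(H-S)=\eta(H[S])-e+q\le1-\tfrac12h(S).
\]
Therefore $1\le\rho(H)-\rho(H-S)\le1-\frac12h(S)+2n(S)-c(S)$.
\end{proof}

\begin{lemma}\label{lem:four}
All corners of $H$ at a $4$-vertex lie in cells.
\end{lemma}

\begin{proof}
Suppose that a $4$-vertex $z$ has a corner in a hole. Let $S$ be the set
of vertices that can be reached from $z$ in $H$ along edges joining a
$4$-vertex to an $8$-vertex. This is a piece, every edge leaving it is an
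exit, and $H[S]$ is a tree by Lemma~\ref{lem:C2}. Since $c(S)=n(S)=0$,
Lemma~\ref{lem:piece} gives $h(S)=0$.

Follow the boundary of the hole, starting from $z$. This walk uses no
exit, so it stays in the tree $H[S]$. It is then the walk around this
tree, and it passes through every corner of the tree. Hence no edge of $H$
leaves $S$. So $H[S]$ is a component of $H$ with no $9^+$-vertex, which a
patch cannot have.
\end{proof}

\begin{lemma}\label{lem:two}
If $y\in Y$ has a neighbor in $H$, then $\lambda_H(y)\ge2$.
\end{lemma}

\begin{proof}
Otherwise $c(y)=2$ and $y$ has a single neighbor $x$ in $H$. Both sides of
$xy$ lie in a hole, so $x$ is a $3^-$-vertex by Lemma~\ref{lem:four}. The
set $S=\{x,y\}$ is a piece. The edge following $xy$ around $x$ is an exit
with a side in this hole. Thus $c(S)=2$, $h(S)\ge1$ and $n(S)=1$, contrary
to Lemma~\ref{lem:piece}.
\end{proof}

\begin{lemma}\label{lem:4trim}
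The patch $H$ has a $4$-trim.
\end{lemma}

\begin{proof}
Suppose not, and take $T$, $Z$ and $o$ from Lemma~\ref{lem:hall}, with
$J=H$ and $j=4$. Set $R=N_H(Z)$ and $S=Z\cup R$. By (i), $S$ is a piece.
By (iv) and Lemma~\ref{lem:inner}, some $y_0\in Z$ has a corner in a hole.
By (ii), we have $o(y)\le c(y)\le2$ for all $y\in Z$.

Let $x\in R\setminus T$, and let $y\in Z$ be a neighbor of $x$. Among the
edges of $H$ at $y$, at least one goes to $T$ and at most two do not.
Hence $yx$ is next to an edge $yz$ with $z\in T$. By Lemma~\ref{lem:four},
the corner between them lies in a cell $yxy'z$, and $y'\in N_H(z)\subseteq
Z$. So $x$ has at least two neighbors in $Z$, and a corner between two of
its edges to $Z$ lies in a cell. Using Lemma~\ref{lem:piece}, we get
\[
2n(S)\le2|R\setminus T|\le\sum_{y\in Z}o(y)\le c(S)\le2n(S)-\tfrac12h(S).
\]
Thus $h(S)=0$, and every vertex of $R\setminus T$ has exactly two
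neighbors in $Z$.

Consider a $3$-vertex of $R$. The corner between its two edges to $Z$ lies
in a cell. Its third edge is an exit, so its two other corners lie in
cells as well, because $h(S)=0$. Together with Lemma~\ref{lem:four}, this
shows that the only vertices of $R$ with a corner in a hole are
$2$-vertices. Both neighbors of such a vertex are in $Z$.

The boundary walk of a hole through $y_0$ therefore alternates between
vertices of $Z$ and $2$-vertices. Each vertex of $Z$ is adjacent to a
$4$-vertex of $H$, so it lies on a cell and has degree at least $2$ in
$H$. Hence this closed walk never turns back along the edge it has just
used, and it contains a cycle. This cycle forms $C_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:3trim}
If $M$ is a $4$-trim of $H$, then $H-M$ has a $3$-trim.
\end{lemma}

\begin{proof}
Suppose not, and take $T$ and $Z$ from Lemma~\ref{lem:hall}, with $J=H-M$
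and $j=3$. Below, neighbors, corners and holes refer to $H$. Set
$R=N_H(Z)$ and $S=Z\cup R$. By (i), $S$ is a piece. By (iv)
and~\eqref{eq:after}, some $y\in Z$ has $\lambda_H(y)\le2$, so $H$ has a
hole by Lemma~\ref{lem:inner}.

Let $O$ be the set of edges of $H-M$ between $Z$ and $R\setminus T$. By
(ii), each vertex of $Z$ is incident with at most one edge of $O$. By
(iii), we have $c(S)>2|T|+|O|$. Let $P$ be the set of $3^-$-vertices of
$R$ with exactly one neighbor in $Z$, and let $D$ be the set of
$4$-vertices of $R$ with at least two neighbors in $Z$.

We count what the vertices of $R$ contribute to $2|T|+|O|$. The edges of
$M$ are incident with $4$-vertices. So a vertex of $P$ contributes $1$,
and any other $3^-$-vertex of $R$ contributes at least $2$. A vertex of
$D$ has an edge to $Z$ that is not in $M$, so it contributes at least $1$.
With Lemma~\ref{lem:piece}, we obtain
\[
2n(S)-\tfrac12h(S)\ge c(S)>2|T|+|O|\ge2n(S)-|P|+|D|,
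\]
that is,
\begin{equation}\label{eq:P}
2|P|>h(S)+2|D|.
\end{equation}

Call \emph{target} either a side of an exit lying in a hole, or a corner
at a vertex of $D$ that is bounded by an edge of $M$. There are
$h(S)+2|D|$ targets. We contradict~\eqref{eq:P} by assigning distinct
targets to the $2|P|$ pairs $(x,\sigma)$, where $x\in P$ and $\sigma$ is
one of the two directions of rotation.

Let $y$ be the neighbor of $x$ in $Z$. Then $xy$ is the only edge of $O$
at $y$. List the neighbors of $y$ as $x_0=x,x_1,x_2,\dots$, turning around
$y$ in direction $\sigma$. Let $i\ge1$ be the first index such that the
corner just crossed, from $yx_{i-1}$ to $yx_i$, lies in a hole, or $x_i$
has at least two neighbors in $Z$. This happens before we return to $x$,
since $y$ has a neighbor in $T$. Note that $y$ is the only neighbor of
$x_{i-1}$ in $Z$. There are two cases.
\begin{enumerate}
\item \emph{The corner lies in a hole.} Then $x_{i-1}$ is a $3^-$-vertex
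  by Lemma~\ref{lem:four}. So $x_{i-1}\in P$ and $yx_{i-1}\in O$, which
  forces $x_{i-1}=x$. After running along $yx$, the boundary of the hole
  continues along another edge at $x$, which is an exit. We assign this
  side of the exit to $(x,\sigma)$. It determines $x$ and the side of $xy$
  that we followed, hence also $\sigma$.
\item \emph{The corner lies in a cell $yx_{i-1}y'x_i$.} Then $y'\notin Z$,
  and $z=x_i$ has at least two neighbors in $Z$. Since $z\ne x$, the edge
  $yz$ is not in $O$, so $yz\in M$ or $z\in T$. If $z\in T$, then all its
  edges in $H-M$ go to $Z$, so $y'z\in M$. In both situations $z\in D$,
  and the corner of the cell at $z$ is a target. We assign it to
  $(x,\sigma)$. It determines $y$, which is the only vertex of $Z$ on the
  cell. It then determines $\sigma$, which crosses the cell towards $yz$,
  and $x$, which is the other end of the only edge of $O$ at $y$.
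\end{enumerate}
The assignment is thus injective, a contradiction.
\end{proof}

\begin{lemma}\label{lem:C3}
Configuration $C_3$ does not occur in $G$.
\end{lemma}

\begin{proof}
Let $H$ be as above. By Lemmas~\ref{lem:4trim} and~\ref{lem:3trim}, we can
remove from $H$ a $4$-trim and then a $3$-trim. Let $J$ be the resulting
graph. By Lemma~\ref{lem:two} and~\eqref{eq:after}, every $y\in Y$ with a
neighbor in $J$ has $\lambda_J(y)\ge2$. So $J$ has a $2$-trim, by
Lemma~\ref{lem:hall}(iv). Once it is removed, the remaining edges form a
$1$-trim. A graph with no edges is orderable, so four applications of
Lemma~\ref{lem:trim} show that $H$ is orderable.

By Lemma~\ref{lem:orderable}, $H$ has no vertex in $X$. It thus consists
of isolated $9^+$-vertices. Each such vertex $y$ has potential
$1-c(y)\le0$, which contradicts $\rho(H)\ge1$.
\end{proof}

\section{Discharging argument}\label{sec:discharging}

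We now use the absence of $C_1$ and $C_2$ to find $C_3$. Our rules leave a
negative weight on the $3^-$-vertices. We shall see that this weight is
what the potential measures.

\subsection{Discharging rules}

A vertex $v$ starts with weight $\omega(v)=d(v)-6$, and a face $f$ of $G$
of length $\ell(f)$ starts with weight $\omega(f)=2\ell(f)-6$. These
weights add up to $-12$ by Euler's formula. The following rules are
applied once for each corner of $G$, where $v$ is the vertex and $f$ the
face of the corner.
\begin{itemize}
\item[($R_1$)] If $d(v)\ge8$, then $v$ gives $\frac14$ to $f$.
\item[($R_2$)] If $d(v)=7$, then $v$ gives $\frac17$ to $f$.
\item[($R_3$)] If $d(v)=5$, then $f$ gives $\frac15$ to $v$.
\item[($R_4$)] If $d(v)\in\{3,4\}$, then $f$ gives $\frac12$ to $v$.
\item[($R_5$)] If $d(v)=2$, then $f$ gives $\frac12$ to $v$ when
  $\ell(f)=3$, and $2$ when $\ell(f)\ge4$.
\end{itemize}
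We write $\omega'$ for the final weights.

\subsection{Faces}

\begin{lemma}\label{lem:faces}
Every face $f$ of $G$ satisfies $\omega'(f)\ge0$. If $\omega'(f)=0$ and
$f$ is incident with an $8^+$-vertex, then $f$ is a triangle with one
vertex in $X$, or a $4$-face with two opposite vertices in $X$.
\end{lemma}

\begin{proof}
Since $G$ has minimum degree at least $2$, faces of length $3$ or $4$ are
bounded by cycles. By Lemma~\ref{lem:C1}, no two $5^-$-vertices are
adjacent. We distinguish three cases according to $\ell=\ell(f)$.
\begin{enumerate}
\item $\ell=3$. If $f$ has a vertex in $X$, then its two other vertices
  are $8^+$-vertices and $\omega'(f)=0$. If $f$ has a $5$-vertex, then the
  two others are $7^+$-vertices and $\omega'(f)\ge\frac27-\frac15>0$.
  Otherwise $f$ gives nothing, and receives $\frac14$ from each of its
  $8^+$-vertices.
\item $\ell=4$. If $f$ has no $2$-vertex, then
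  $\omega'(f)\ge2-2\cdot\frac12>0$. Suppose that $f$ has a $2$-vertex $x$,
  and let $v$ be the opposite vertex. Then $f$ gives $2$ to $x$ and
  receives $\frac12$ from the neighbors of $x$. By Lemma~\ref{lem:C2}, $v$
  is not a $2$-vertex. So $f$ gives at most $\frac12$ to $v$, with
  equality only if $v\in X$. Hence $\omega'(f)\ge0$, with equality only if
  $v\in X$.
\item $\ell\ge5$. Along the boundary walk of $f$, each occurrence of a
  $2$-vertex is followed by an occurrence of an $8^+$-vertex, which gives
  $\frac14$. The net loss of $f$ is thus at most $\frac74$ for each
  occurrence of a $5^-$-vertex, and
  $\omega'(f)\ge2\ell-6-\frac74\lfloor\ell/2\rfloor$. This is $\frac12$
  for $\ell=5$, and at least $\frac98\ell-6>0$ for $\ell\ge6$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Vertices}

\begin{lemma}\label{lem:vertices}
Every $3^-$-vertex has final weight at least $-\frac32$, and every other
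vertex has non-negative final weight. Moreover,
$\omega'(y)\ge\frac34c(y)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
An $8^+$-vertex $v$ ends with $\frac34(d(v)-8)$, and $c(y)\le d(y)-8$ for
$y\in Y$. Vertices of degree $4$, $5$, $6$ or $7$ end with $0$, and
$3$-vertices end with $-\frac32$. If both corners at a $2$-vertex were in
triangles, then $G$ would be a triangle, against Lemma~\ref{lem:C1}. So a
$2$-vertex ends with at least $-4+\frac12+2=-\frac32$.
\end{proof}

\subsection{Holes}

As the total weight is negative, $G$ has a $3^-$-vertex. Hence $B$ has an
edge, and by definition it has no isolated vertex. Each face of $G$, and
each vertex of $G$ outside $B$, lies in exactly one face of $B$. For a
face $F$ of $B$, let $W(F)$ be the total final weight of the faces and
vertices of $G$ lying inside $F$. All terms of this sum are non-negative
by Lemmas~\ref{lem:faces} and~\ref{lem:vertices}.

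\begin{lemma}\label{lem:holes}
Every hole $F$ of $B$ satisfies $W(F)\ge\frac34$.
\end{lemma}

\begin{proof}
We first show that $W(F)$ is an integer multiple of $\frac34$. Each face
and each vertex inside $F$ contributes a term $-6$, which is such a
multiple. We distribute the rest of $W(F)$ over the corners of $G$ lying
in $F$. Consider such a corner, with vertex $v$ and face $f$. It accounts
for $2$ in the term $2\ell(f)$.
\begin{itemize}
\item If $v$ is inside $F$, the corner also accounts for $1$ in the term
  $d(v)$, and a transfer between $v$ and $f$ does not affect $W(F)$. The
  corner contributes $3$.
\item If $v\in Y$, the corner contributes $2+\frac14=\frac94$.
\item If $v\in X$, the corner contributes $2-\frac12=\frac32$ or $2-2=0$.
\end{itemize}
All these numbers are multiples of $\frac34$.

It remains to prove that a face $F$ of $B$ with $W(F)=0$ is a cell. Take a
corner of $B$ lying in $F$ at a vertex $y\in Y$, from an edge $yx$ to an
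edge $yx'$. Let $m$ be the number of edges of $G$ at $y$ strictly inside
this corner. None of them has an end in $X$. They cut the corner into
corners of faces $f_0,\dots,f_m$ of $G$, all of final weight $0$. By
Lemma~\ref{lem:faces}, each $f_i$ is either a triangle on which exactly
one neighbor of $y$ is in $X$, or a $4$-face on which both are.

If $m=0$, then $f_0$ is a $4$-face whose edges are all in $B$, so $F=f_0$
is a cell. If $m\ge2$, then no neighbor of $y$ on $f_1$ is in $X$, which
is impossible. If $m=1$, then $f_0$ and $f_1$ are triangles $yxv$ and
$yvx'$, and $x\ne x'$ since $d(y)>2$. Then $yxvx'$ is a $4$-cycle of $B$
that encloses only $f_0$, $f_1$ and the edge $yv$. So $F$ is again a cell.
\end{proof}

\subsection{Finding a patch}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the number of holes of $B$, and let $k$ be its number of
components. Adding up the final weights with the help of
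Lemmas~\ref{lem:vertices} and~\ref{lem:holes}, we get
\[
-12\ge\tfrac34\,c(V(B))-\tfrac32\,n(V(B))+\tfrac34\,p ,
\]
that is, $2n(V(B))-c(V(B))-p\ge16$. Euler's formula for $B$ reads
$\eta(B)+p=1+k$. Hence
\[
\rho(B)=1+k-p+2n(V(B))-c(V(B))\ge17+k .
\]
A component of $B$ with no $9^+$-vertex contains only $4$-vertices and
$8$-vertices. By Lemma~\ref{lem:C2} it is a tree, so its potential is $1$.
Deleting all these components from $B$ leaves a patch of potential at
least $17$. This contradicts Lemma~\ref{lem:C3}, so the counterexample $G$
does not exist.
\end{proof}

\section{Conclusion}

The proof replaces a list of local configurations by one inequality. The
Euler characteristic in the potential ensures that an obstruction given by
Hall's theorem can be cut out of a patch without lowering the potential.
The argument is also effective. Starting from the patch of
Section~\ref{sec:discharging}, one looks for trims by bipartite matching.
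Each failure exhibits a piece that violates Lemma~\ref{lem:piece}, and
hence a smaller patch of positive potential. Since stable matchings can be
computed in polynomial time, so can the colorings of
Theorem~\ref{thm:main}.

We do not know whether planar graphs of maximum degree at most $9$ are
totally $10$-choosable. This would match what is known without
lists~\cite{KSS}, and would contain the case $\Delta=8$ of
Theorem~\ref{thm:BPS}. Our proof does not reach it. With ten colors a
$5$-vertex can no longer be forgotten, and a $4$-vertex may be adjacent to
$7$-vertices, so that some triangles end with negative weight. Whether
planar graphs of maximum degree $7$ are totally $9$-choosable also remains
open.

\begin{thebibliography}{99}

\bibitem{Bonamy} M.~Bonamy, Planar graphs with $\Delta\ge8$ are
$(\Delta+1)$-edge-choosable, \emph{SIAM J. Discrete Math.} 29 (2015),
1735--1763.

\bibitem{BDLP} M.~Bonamy, M.~Delcourt, R.~Lang and L.~Postle,
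Edge-colouring graphs with local list sizes, arXiv:2007.14944.

\bibitem{BLP} M.~Bonamy, B.~L\'ev\^eque and A.~Pinlou, Planar graphs with
$\Delta\ge7$ and no triangle adjacent to a $C_4$ are minimally edge and
total choosable, \emph{Discrete Math. Theor. Comput. Sci.} 17:3 (2016),
131--146.

\bibitem{BPS} M.~Bonamy, T.~Pierron and \'E.~Sopena, Every planar graph
with $\Delta\ge8$ is totally $(\Delta+2)$-choosable, arXiv:1904.12060.

\bibitem{Borodin} O.~V.~Borodin, On the total coloring of planar graphs,
\emph{J. Reine Angew. Math.} 394 (1989), 180--185.

\bibitem{BKW} O.~V.~Borodin, A.~V.~Kostochka and D.~R.~Woodall, List edge
and list total colourings of multigraphs, \emph{J. Combin. Theory Ser. B}
71 (1997), 184--204.

\bibitem{BKW2} O.~V.~Borodin, A.~V.~Kostochka and D.~R.~Woodall, Total
colorings of planar graphs with large maximum degree, \emph{J. Graph
Theory} 26 (1997), 53--59.

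\bibitem{CKS} R.~Cole, \L.~Kowalik and R.~\v{S}krekovski, A generalization
of Kotzig's theorem and its application, \emph{SIAM J. Discrete Math.} 21
(2007), 93--106.

\bibitem{GS} D.~Gale and L.~S.~Shapley, College admissions and the
stability of marriage, \emph{Amer. Math. Monthly} 69 (1962), 9--15.

\bibitem{Galvin} F.~Galvin, The list chromatic index of a bipartite
multigraph, \emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{JMS} M.~Juvan, B.~Mohar and R.~\v{S}krekovski, List total
colourings of graphs, \emph{Combin. Probab. Comput.} 7 (1998), 181--188.

\bibitem{KY} A.~Kostochka and M.~Yancey, Ore's conjecture on
color-critical graphs is almost true, \emph{J. Combin. Theory Ser. B} 109
(2014), 73--101.

\bibitem{KSS} \L.~Kowalik, J.-S.~Sereni and R.~\v{S}krekovski,
Total-coloring of plane graphs with maximum degree nine, \emph{SIAM J.
Discrete Math.} 22 (2008), 1462--1479.

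\bibitem{Noel} J.~A.~Noel, The List Total Colouring Conjecture is false,
arXiv:2609.38417.

\bibitem{SZ} D.~P.~Sanders and Y.~Zhao, Planar graphs of maximum degree
seven are class I, \emph{J. Combin. Theory Ser. B} 83 (2001), 201--212.

\bibitem{Vizing} V.~G.~Vizing, Critical graphs with a given chromatic
class, \emph{Diskret. Analiz} 5 (1965), 9--17.

\bibitem{Wang} W.~Wang, Total chromatic number of planar graphs with
maximum degree ten, \emph{J. Graph Theory} 54 (2007), 91--102.

\bibitem{Woodall} D.~R.~Woodall, The average degree of a multigraph
critical with respect to edge or total choosability, \emph{Discrete Math.}
310 (2010), 1167--1171.

\bibitem{Zhang} L.~Zhang, Every planar graph with maximum degree 7 is of
class 1, \emph{Graphs Combin.} 16 (2000), 467--495.

\end{thebibliography}

\end{document}
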